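\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\LL}{\mathbf{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-uniqueness of Weingarten spheres]{Non-uniqueness of elliptic Weingarten spheres in homogeneous three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Hopf's uniqueness theorem in homogeneous three-manifolds does not extend from constant mean curvature to elliptic Weingarten equations. Let $X$ be a non-unimodular metric Lie group whose isometry group has dimension three. For every $k$ and every large $H_0$, there are elliptic Weingarten equations, arbitrarily $C^\infty$ close to $H=H_0$, each of which is satisfied by $k$ pairwise non-congruent spheres immersed in $X$.
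\end{abstract}

\maketitle

\section{Introduction}

Hopf proved that an immersed sphere of constant mean curvature in $\R^3$ is round. The same is true when the mean curvature $H$ and the extrinsic curvature $K_e$ satisfy an elliptic Weingarten equation, see \cite{Ho,HW}. Abresch and Rosenberg \cite{AR} extended the first result to the homogeneous spaces $\mathbb E(\kappa,\tau)$. After work of Daniel and Mira \cite{DM} and Meeks \cite{Me} in $\mathrm{Sol}_3$, Meeks, Mira, P\'erez and Ros \cite{MMPR} proved that in every homogeneous three-manifold two spheres with the same constant mean curvature are congruent.

The Weingarten theory has followed the same path. In $\mathbb H^2\times\R$ and $\mathbb S^2\times\R$, spheres of constant intrinsic curvature $K_i$ were classified in \cite{AEG} and those of positive constant $K_e$ in \cite{EGR}. Folha and Pe\~nafiel \cite{FP} treated the relation $aK_i+bK_e=c$ with $K_e>0$. G\'alvez and Mira \cite{GM2} proved that elliptic Weingarten spheres in $\mathbb E(\kappa,\tau)$ are rotational whenever the canonical rotational example has bounded second fundamental form. In an arbitrary metric Lie group they proved uniqueness provided that some solution has a diffeomorphic Gauss map \cite{GM1}; see \cite{GLZ} for a recent application. These results lead to the question whether, in a homogeneous three-manifold, an immersed sphere is determined up to congruence by the elliptic Weingarten equation that it satisfies.

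Here we answer this question in the negative. Let $X$ be a non-unimodular metric Lie group whose isometry group has dimension three. These are exactly the simply connected homogeneous three-manifolds without compact quotients, and they include metrics arbitrarily close to the hyperbolic one. Our goal is to prove that, for every $k$, some elliptic Weingarten equation has $k$ pairwise non-congruent immersed spheres in $X$ (Theorem \ref{main}). The equation can be taken arbitrarily $C^\infty$ close to $H=H_0$, so the uniqueness theorem of \cite{MMPR} is unstable in all these spaces.

In such a space, a perturbation of the equation exerts a non-zero force on a sphere of constant mean curvature, the same on all of its translates. We balance this force by attaching the sphere to a planar end of a small minimal surface. Each solution consists of seven spheres joined by two copies of Bryant's minimal surface with four planar ends \cite{Br}. The general gluing scheme, including the use of the Schauder fixed point theorem, goes back to Kapouleas \cite{Ka}. Balancing against forces due to the ambient curvature appears in the work of Butscher and Mazzeo \cite{BM}.

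Section \ref{prel} contains the definitions. In Section \ref{spheres} we compute the force on small spheres. In Section \ref{junction} we find minimal surfaces that balance it. Section \ref{estimates} is devoted to the approximate solutions and their error estimates, and Section \ref{last} to the main theorem.

\section{Weingarten surfaces in non-unimodular groups}\label{prel}

For an oriented surface, $N$ is the unit normal, $A=-\nabla N$ the shape operator and $\Ao$ its trace-free part. We put $|\Ao|=\sqrt{H^2-K_e}$, the largest eigenvalue of $\Ao$.

\begin{definition}
An \emph{elliptic Weingarten equation} is an equation $H=\phi(H^2-K_e)$ with $\phi\in C^\infty([0,\infty))$ and $4t\phi'(t)^2<1$ for all $t\geq0$.
\end{definition}

Throughout, $X$ is a simply connected non-unimodular Lie group with a left invariant metric whose isometry group has dimension three. We recall some facts from \cite{Mi,MP}. Up to scaling, $X=\R^2\rtimes_B\R$ with its canonical orthonormal frame $e_1,e_2,e_3$, where
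\[
B=\begin{pmatrix}1+a&-(1-a)b\\(1+a)b&1-a\end{pmatrix},\qquad a,b\ge0,\quad a\ne0,1 .
\]
(The values $a=0,1$ give larger isometry groups.) For $i=1,2$ we have $\nabla_{e_i}e_i=B_{ii}e_3$. The frame diagonalizes the Ricci tensor, with distinct eigenvalues
\[
r_1=-2-2a(1+b^2),\qquad r_2=-2+2a(1+b^2),\qquad r_3=-2-2a^2(1+b^2).
\]
The automorphism $\varrho(x,y,z)=(-x,-y,z)$ is an isometry, and the adjoint action does not change the third component of a vector.

The \emph{Gauss map} of a surface is $N$ written in the left invariant frame. For $\xi$ in the Lie algebra, $u_\xi$ denotes the normal component of the right invariant Killing field generated by $\xi$.

For a unit vector $\nu$ and a symmetric form $T$, let $T^\circ$ be the trace-free part of $T|_{\nu^\perp}$, and put $\mathfrak s(\nu)=|\Ric^\circ|$.

\begin{lemma}\label{ricci}
\begin{enumerate}
\item The covector $P=\sum_i r_i(\nabla_{e_i}\Ric)(e_i,\cdot)$ does not vanish on $e_3$.
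\item The function $\mathfrak s$ is even in each coordinate of $\nu$. Near $\pm e_1$ it is smooth, and
\[
2\mathfrak s(\nu)=\big|r_2-r_3+(r_1-r_2)\nu_2^2-(r_1-r_3)\nu_3^2\big|+O(\nu_2^4+\nu_3^4).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\nabla_{e_i}\Ric)(e_i,e_3)=B_{ii}(r_i-r_3)$ for $i=1,2$, and zero for $i=3$. These numbers add up to zero, so $P(e_3)=(r_1-r_2)(1+a)(r_1-r_3)\ne0$.

For (2), take an orthonormal basis of $\nu^\perp$ close to $e_2,e_3$. In it $\Ric$ has diagonal entries $r_j+(r_1-r_j)\nu_j^2$, up to fourth order, and an off-diagonal entry of second order. Since $r_2\neq r_3$, the formula follows.
\end{proof}

We shall work on ends and punctured disks with a planar coordinate $x$, and we write $r=|x|$. Fix $\alpha\in(0,1)$. The notation $u=O(\varpi(r))$ means that, on each disk of radius $r/2$ centered at $x$ and rescaled to unit size, the H\"older norm of $u$ is at most $C\varpi(r)$. This is the $C^{2,\alpha}$ norm for graphs and their perturbations, and the $C^{0,\alpha}$ norm for curvature terms.

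We use the standard theory of weighted spaces \cite{LM,PR} in the following form. Let $L$ be a Jacobi operator which, at the ends or punctures, is asymptotic to the flat Laplacian at a power rate, and let $\gamma\notin\mathbb Z$. Then $L$ is a Fredholm operator from the functions $O(r^\gamma)$ to the functions $O(r^{\gamma-2})$. Its range is the annihilator of the Jacobi fields that are $O(r^{-\gamma})$.

\section{Small spheres of constant mean curvature}\label{spheres}

Let $X_\delta$ be $X$ with its metric multiplied by $\delta^{-2}$, and keep the name $e_i$ for the normalized frame. In normal coordinates at the identity $e$, the metric of $X_\delta$ depends smoothly on $\delta$ and is Euclidean for $\delta=0$. The equation $H=1$ in $X_\delta$ is the equation $H=1/\delta$ in $X$.

\subsection{The force}
The construction in the next proposition is classical, see \cite{Ye}. The point is the last assertion.

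\begin{proposition}\label{small}
For small $\delta>0$ there is a $\varrho$-invariant sphere $S\subset X_\delta$ with $H=1$ for the inner normal, which converges smoothly to the unit sphere as $\delta\to0$. Its Gauss map is a diffeomorphism, and its Jacobi fields are the functions $u_\xi$. Moreover, $\delta^{-2}|\Ao|\to\frac12\mathfrak s(N)$ uniformly, and
\begin{equation}\label{force}
\int_S|\Ao|^2u_\xi=c_\delta\,\xi_3,\qquad c_\delta\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
Consider radial graphs $(1+f(\nu))\nu$, with $f$ invariant under $\varrho$ and orthogonal to $\nu_3$. The implicit function theorem solves $H=1+\lambda\nu_3$ for $(f,\lambda)$, smoothly in $\delta$. On a closed embedded surface $\int Hu_\xi=\int u_\xi=0$, and so $\lambda=0$. The assertions on the Gauss map and the Jacobi fields follow by continuity from the unit sphere.

Let $\mathsf C$ be the symmetrization of $\nabla\Ric$ in $X$. It is trace-free, because the scalar curvature is constant. Let $R_\nu=R(\cdot,\nu)\nu$, whose trace is $\Ric(\nu,\nu)$ and whose trace-free part is $\Ric^\circ$. The expansion of the shape operator of geodesic spheres \cite{CV} gives
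\[
A=I-\tfrac{\delta^2}3R_\nu-\tfrac{\delta^3}4(\nabla_\nu R)_\nu-\nabla^2f-fI+O(\delta^4).
\]
Taking the trace, $f=\delta^2(\frac1{12}\Ric(\nu,\nu)+\text{const})+\frac{\delta^3}{40}\mathsf C(\nu,\nu,\nu)+O(\delta^4)$. Hence
\[
\Ao=-\tfrac{\delta^2}2\Ric^\circ-\delta^3\Big(\tfrac14(\nabla_\nu\Ric)^\circ+\tfrac3{20}\mathsf C(\nu,\cdot,\cdot)^\circ\Big)+O(\delta^4),
\]
which gives the limit of $\delta^{-2}|\Ao|$.

The integral in \eqref{force} is a $\varrho$-invariant linear function of $\xi$, hence a multiple of $\xi_3$. To compute it, let $Z$ be the trace-free Ricci tensor. For trace-free $T$,
\[
\tr(Z^\circ T^\circ)=\tr(ZT)-2\langle Z\nu,T\nu\rangle+\tfrac12Z(\nu,\nu)T(\nu,\nu).
\]
Since $|Z|$ is constant, $\sum Z_{ij}\nabla_3\Ric_{ij}=0$. Therefore $\sum Z_{ij}\mathsf C_{ij3}=\frac23P_3$, where $P_3=P(e_3)$. The moments of orders $2,4,6$ of the unit sphere are the sums over pairings divided by $3,15,105$. So the averages of $\tr(Z^\circ T^\circ)\nu_3$ are
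\[
\begin{aligned}
\big(0-\tfrac2{15}+\tfrac2{105}\big)P_3&=-\tfrac4{35}P_3&&\text{for }T=\nabla_\nu\Ric,\\
\big(\tfrac13-\tfrac4{15}+\tfrac3{105}\big)\tfrac23P_3&=\tfrac4{63}P_3&&\text{for }T=\mathsf C(\nu,\cdot,\cdot).
\end{aligned}
\]
The derivative of a Killing field is skew-symmetric, so $u_\xi\,dA=-(\langle\xi,\nu\rangle+O(\delta^2))\,d\nu$. The term of order $\delta^4$ in $|\Ao|^2=\frac12\tr\Ao^2$ is even in $\nu$ and contributes only $O(\delta^6)$. We obtain
\[
c_\delta=2\pi\delta^5\big(\tfrac14\cdot\tfrac4{35}-\tfrac3{20}\cdot\tfrac4{63}\big)P_3+O(\delta^6)=\tfrac{4\pi}{105}P_3\,\delta^5+O(\delta^6).
\]
Lemma \ref{ricci} completes the proof.
\end{proof}

Fix a smooth compactly supported function $\chi(t)$ which is a constant multiple of $t^2$ on an interval $[0,t_0]$, with $t_0>\max_S|\Ao|$. By \eqref{force} we can normalize it so that
\begin{equation}\label{chi}
\int_S\chi(|\Ao|)\,u_\xi=\pi\xi_3 .
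\end{equation}
The adjoint action preserves $\xi_3$, so \eqref{chi} holds on every left translate of $S$.

\subsection{The linear problem on a punctured sphere}
For a unit vector $\nu$, let $S^\nu$ be the left translate of $S$ through $e$ with normal $\nu$ there, and let $A_\nu$ be its second fundamental form at $e$. Write the normal coordinates as $(x,h)\in\nu^\perp\times\R\nu$. Near $e$, the sphere $S^\nu$ is a graph $h=\frac12A_\nu(x,x)+O(r^3)$ over a small disk $r\le3r_0$.

We perturb $S^\nu$ along a transversal vector field $V$ that equals $\partial_h$ over this disk. The linearization of $2H$ is then $\LL_Sw=L(\langle V,N\rangle w)$, where $L$ is the Jacobi operator. In these coordinates the mean curvature of a graph has the form
\begin{equation}\label{graph}
2H=\Delta h+a^{ij}(x,h,\nabla h)h_{ij}+b(x,h,\nabla h),
\end{equation}
where the $a^{ij}$ vanish to second order at the origin and $b(0,0,\cdot)=0$. In particular, $\LL_S-\Delta$ sends $O(\varpi)$ to $O(\varpi)$.

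Let $\zeta_2(r)$ be a cutoff function equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$. For $d\in\nu^\perp$ and $\ell\in\R$, put
\[
E_S(d,\ell)=\LL_S\Big(\zeta_2\Big(\frac{\langle d,x\rangle}{r^2}+\ell\log r\Big)\Big)-2\chi(|\Ao|)=O(r^{-1}).
\]
Let $\mathcal W$ and $\mathcal W^0$ be the spaces of functions on $S^\nu\setminus\{e\}$ that are $O(r^{1/2})$ and $O(r^{-3/2})$, respectively.

We shall also use $S^\nu$ as a \emph{central sphere}. In that case $\nu$ is neither horizontal nor vertical, and we take a second puncture, the image of $e$ under the conjugate of $\varrho$ that preserves $S^\nu$. All the objects on a central sphere are invariant under this rotation. In particular, the singular term of $E_S$ is placed at both punctures.

\begin{lemma}\label{linS}
Let $\mathcal R\in\mathcal W^0$, and consider the equation $\LL_Sw=-E_S(d,\ell)-\mathcal R$ for $w\in\mathcal W$.
\begin{enumerate}
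\item With one puncture, it is solvable if and only if $(d,\ell)=(\mathsf d(\nu),\mathsf l(\nu))+\mathsf e(\mathcal R)$. As $\delta\to0$, $\mathsf d(\nu)$ converges in $C^1$ to $-e_3^\top=-e_3+\nu_3\nu$.
\item On a central sphere, for $\delta$ small (locally uniformly in $\nu$), it is solvable if and only if $\ell=\mathsf l_0(\nu,d)+\mathsf e(\mathcal R)$.
\end{enumerate}
Here $\mathsf d,\mathsf l,\mathsf l_0$ are smooth functions, and in each case $\mathsf e$ is a bounded linear map.
\end{lemma}

\begin{proof}
A Jacobi field that is $O(r^{-1/2})$ has at most a logarithmic singularity. Green's formula, applied with some $u_\xi$ such that $u_\xi(e)\neq0$, shows that there is no singularity. So the range of $\LL_S$ is the annihilator of the $u_\xi$. By Green's formula again and \eqref{chi},
\[
\int E_S(d,\ell)\,u_\xi=2\pi\big(\langle d,\nabla u_\xi(e)\rangle-\ell\,u_\xi(e)-\xi_3\big).
\]
As $\delta\to0$, the map $\xi\mapsto(u_\xi(e),\nabla u_\xi(e))$ converges to the isomorphism $\xi\mapsto(\langle\xi,\nu\rangle,-\xi^\top)$. This proves (1).

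On a central sphere the invariant Jacobi fields are the multiples of a single $u_\xi$, whose value at $e$ tends to $\nu_3\neq0$. The same argument gives a single condition, and it determines $\ell$.
\end{proof}

\section{Minimal surfaces with four planar ends}\label{junction}

\subsection{The family}
Let $g_0(z)=(z^3+2)/(3z)$. This map has degree three, and its critical points are the cube roots of unity and $\infty$, all simple. For a M\"obius transformation $T$ and $\kappa\in\C\setminus\{0\}$, consider the minimal surface
\[
M=\re\int\Big(\frac{1-g^2}2,\,\frac{i(1+g^2)}2,\,g\Big)\omega,\qquad g=T\circ g_0,\quad \omega\,dg=\frac{\kappa\,dz^2}{z^3-1}.
\]
Its normal is $\nu=(2\re g,2\im g,|g|^2-1)/(1+|g|^2)$.

If $T$ is the identity, then $\omega=\frac32\kappa z^2(z^3-1)^{-2}dz$ is exact, and $dg$ vanishes at its poles. Hence $\omega,g\omega,g^2\omega$ have no residues. For general $T$ these three forms are linear combinations of the previous ones. So $M$ is an immersed four-punctured sphere in $\R^3$ with embedded planar ends. It has no umbilic points, since $\omega\,dg$ has no zeros. These are the surfaces of Bryant \cite{Br}, and we call them \emph{junctions}.

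We use $w=g_0(z)$ as a coordinate on the sphere of normals. We number the ends $0,1,2,3$ so that their limit normals $\nu^i$ correspond to $w_0=\infty$, $w_1=1$, $w_2=e^{2\pi i/3}$, $w_3=\overline{w_2}$. For $R$ large, the $i$-th end is a graph over $\{Y\in(\nu^i)^\perp:|Y|\ge R\}$, with height in the direction $\nu^i$ given by
\[
G_i(Y)=c_i+\frac{\langle d_i,Y\rangle}{|Y|^2}+O(|Y|^{-2}).
\]

\begin{lemma}\label{dipole}
All the vectors $d_i$ are non-zero. For $i=1,2,3$, the covector $\langle d_i,d\nu\rangle$ at $\nu^i$ equals $\frac1{36}\re(\kappa^2w_i\,dw)$.
\end{lemma}

\begin{proof}
Rotate $M$ so that $g=0$ at the end. In a local coordinate $z$, write $g=g_2z^2+\cdots$ and $\omega\,dg=(\kappa'/z+\cdots)dz^2$. To leading order, the horizontal coordinate $Y$ is the conjugate of $-\kappa'/(4g_2z)$, and the non-constant part of the height along $\nu=-e_3$ is $-\re(\kappa'z/2)$. Thus $\langle d_i,Y\rangle=\re(\kappa'^2Y/(8g_2))$.

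Since $d\nu=2\,dg$ at the end, $\langle d_i,d\nu\rangle=\re(\kappa'^2dg/(4g_2))$. This is non-zero, and it does not change when $g$ is composed with a M\"obius transformation. So we may compute with $g=g_0$. At a cube root of unity $z_i$ we have $g_2=1$, $\kappa'=\kappa z_i/3$ and $w_i=z_i^2$.
\end{proof}

\subsection{Balanced junctions}

\begin{proposition}\label{balanced}
For every $k$ there are $k$ junctions with the following properties.
\begin{enumerate}
\item Each of them solves the six real equations $d_i=-e_3^\top(\nu^i)$, $i=1,2,3$, and the linearization of these equations with respect to $(T,\kappa)$ has rank six.
\item For each of them, $\nu^0$ is neither horizontal nor vertical.
\item The $4k$ numbers $\mathfrak s(\nu^i)$ are distinct.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $w=x+iy$. Let $T$ be the map $w\mapsto e^{-i\beta}(w-m)/t$, with $t>0$, followed by a rotation of the sphere about $e_2$ through an angle $\vartheta\in(0,\pi)$. With the appropriate sense of rotation, the third component of the normal is
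\[
\nu_3=\cos\vartheta+2t\sin\vartheta\;U,\qquad U=\frac{\re(e^{-i\beta}w)-s}{|w-m|^2+t^2},\qquad s=\re(e^{-i\beta}m)+t\cot\vartheta .
\]
By Lemma \ref{dipole}, the equations in (1) become
\begin{equation}\label{bal}
dU=\re(Cw_i\,dw)\quad\text{at }w_i,\qquad i=1,2,3,
\end{equation}
where $C=-\kappa^2/(72t\sin\vartheta)$. We regard $s,m,t,\beta,C$ as the unknowns.

\emph{Real solutions.} Take $\beta=0$ and $m,C$ real. Put
\[
p=-\tfrac12-s,\qquad q=-\tfrac12-m,\qquad D=q^2+\tfrac34+t^2,\qquad D_1=D+3q+\tfrac32,
\]
so that $D$ and $D_1$ are the denominators of $U$ at $w_2$ and $w_1$. The two equations at $w_2$, and then the equation at $w_1$, read
\begin{equation}\label{even}
C=\frac{2p}{D^2},\qquad D=p(2q-1),\qquad \Big(\frac{D_1}D\Big)^2=-\frac{4p+3}{2p}.
\end{equation}
For $\rho\in(0,1)$, set $E=1+\rho+\rho^2$ and $F=2+\rho^2$. Then \eqref{even} is solved by
\[
p=-\frac3{2F},\qquad q=-\frac{3-\rho+\rho^2}{2E},\qquad D=\frac3E,\qquad D_1=\rho D .
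\]
This gives
\begin{equation}\label{values}
t^2=\frac{\rho(1-\rho)(3+2\rho+\rho^2)}{E^2}>0,\qquad m=\frac{1-\rho}E,\qquad s-m=-\frac{(1-\rho)^2(3+\rho+\rho^2)}{2EF}.
\end{equation}
The third component of $\nu^0$ is $\cos\vartheta$, and $s\neq m$. So (2) holds.

\emph{The rank.} Under $y\mapsto-y$, the linearization of \eqref{bal} splits into an even and an odd part, with three equations each. The even part has rank three. Indeed, the first two equations of \eqref{even} determine $C$ and $D$. After substitution, the derivative of $D_1/D$ with respect to $q$ is $-6/(p(2q-1)^2)\ne0$.

The odd unknowns are the variations $\dot\beta,\dot m,\dot C$ of $\beta,\im m,\im C$. The variation of $U$ is $yW$, where
\[
W=\frac{\dot\beta}{|w-m|^2+t^2}+\frac{2\dot m(x-s)}{(|w-m|^2+t^2)^2}.
\]
The odd equations are $W(w_1)=W_x(w_2)=-2(W+yW_y)(w_2)=-\dot C$. Eliminating $\dot C$ and putting $n=6\dot m/(DF)$, we get
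\[
\frac{(1-\rho)(3+\rho^2)}\rho\,\dot\beta+\frac{3+5\rho^2-2\rho^3}{2\rho^2}\,n=0,\qquad
2(1-\rho)(3+\rho)\,\dot\beta+(3\rho^2+4\rho-1)\,n=0 .
\]
The determinant is $3\rho^{-2}(1-\rho)(\rho^3-1)(\rho^2+2\rho+3)\neq0$. This proves (1).

\emph{The normals.} Let $\rho\to1$. By \eqref{values}, $t\to0$, $m=O(t^2)$ and $\cos\vartheta=O(t^3)$. All four normals tend to the same vector $\mathbf n=\pm e_1$. The normals $\nu^0,\nu^1$ are orthogonal to $e_2$ and have third components $O(t^3)$ and $2t+o(t)$. The other two are $\mathbf n-te_3\pm\sqrt3\,te_2+o(t)$.

Now rotate the junction about $e_3$ through a small angle $\theta>0$. This preserves (1) and (2), and it takes $\mathbf n$ to a vector $\mathbf n_\theta$. By Lemma \ref{ricci}, at $\mathbf n_\theta$ the first derivative of $\mathfrak s$ along the equator is non-zero. Along the meridian its first derivative vanishes and its second derivative does not. Hence the four differences $\mathfrak s(\nu^i)-\mathfrak s(\mathbf n_\theta)$ are
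\[
O(t^6),\qquad c't^2+o(t^2),\qquad\pm c''t+o(t),
\]
with $c',c''\neq0$. Choose $k$ distinct small angles, so that the numbers $\mathfrak s(\mathbf n_\theta)$ are distinct, and then take $\rho$ close to $1$. This gives (3).
\end{proof}

\subsection{The linear problem on a junction}
We perturb $M$ along a transversal field that equals $\nu^i$ on the $i$-th end. Let $\LL_M$ be the corresponding linearization of $2H$. On the ends, $\LL_M-\Delta$ sends $O(\varpi)$ to $O(|Y|^{-6}\varpi)$.

Let $\mathcal V$ and $\mathcal V^0$ be the spaces of functions on $M$ that are $O(|Y|^{-1/2})$ and $O(|Y|^{-5/2})$. Let $\zeta_1$ be a cutoff function that vanishes off the ends and near $|Y|=R$, and equals $1$ for $|Y|\ge2R$. We denote by $\mathsf p$ a function given on the $i$-th end by
\[
\mathsf p=\beta_i+\langle\tau_i,Y\rangle+\ell_i\log|Y| .
\]

\begin{lemma}\label{linM}
The map $(v,\mathsf p)\mapsto\LL_M(v+\zeta_1\mathsf p)$, with $v\in\mathcal V$, is onto $\mathcal V^0$ and has a finite-dimensional kernel.
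\end{lemma}

\begin{proof}
Let $u=O(|Y|^{-3/2})$ be a Jacobi field. As in \cite{MR}, $u$ solves $\Delta u+2u=0$ for the branched metric pulled back by $g$, and it extends smoothly to the sphere. The $(2,0)$-part of its Hessian in this metric is holomorphic away from the ends. The Christoffel symbols have simple poles at the ends, where $du=0$. So this quadratic differential is bounded, hence holomorphic on the sphere, hence zero. Therefore $u=\langle\xi,\nu\rangle$ for some $\xi\in\R^3$. The four normals $\nu^i$ do not lie on a circle, and $u$ vanishes at the ends, so $u=0$.

Consequently $\LL_M$ is onto for the weight $\gamma=3/2$. If $\LL_Mu\in\mathcal V^0$ and $u=O(|Y|^{3/2})$, then $\Delta u=O(|Y|^{-5/2})$ on each end. Separation of variables gives $u=\mathsf p+O(|Y|^{-1/2})$ there.
\end{proof}

\section{Approximate solutions and error estimates}\label{estimates}

Fix $k$. By Proposition \ref{balanced}, Lemma \ref{linS} and the inverse function theorem, for every small $\delta$ there are six-dimensional families $\mathcal M_1,\dots,\mathcal M_k$ of junctions, close to those of Proposition \ref{balanced}, such that the map
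\begin{equation}\label{defect}
M\longmapsto\big(d_i-\mathsf d(\nu^i)\big)_{i=1,2,3}
\end{equation}
is a diffeomorphism from $\mathcal M_j$ onto a closed ball centered at $0\in\R^6$. Here the planes $(\nu^i)^\perp$ are identified with $\R^2$ by orthonormal frames depending smoothly on $M$.

From now on $\delta$ is fixed, and we shrink the balls when necessary. We may assume that Lemma \ref{linS}(2) applies to $\nu^0$, and that the $4k$ functions $\mathfrak s(\nu^i)$ have disjoint ranges. By Proposition \ref{small}, we may assume the same for the $4k$ functions $s_i=|\Ao_{\nu^i}|$.

\subsection{The equation}
For a small $\ep>0$, we shall solve in $X_\delta$ the equation
\begin{equation}\label{eq}
H=\Phi(|\Ao|),\qquad \Phi=1+\ep^2\chi+\ep^{2/3}\eta,\qquad \eta\in C_c^\infty((t_0,\infty)).
\end{equation}
The term $\eta$ will act only on one thin annulus in each neck. For each end of each junction, let $\psi_i$ be the logarithmic potential on $(\nu^i)^\perp$, normalized by $\psi_i(0)=0$, that solves
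\begin{equation}\label{psi}
\Delta\psi_i(y)=2\eta\Big(\Big|\Ao_{\nu^i}+D^2\frac{\langle d_i,y\rangle}{|y|^2}\Big|\Big).
\end{equation}
The right-hand side is smooth and vanishes near $0$ and $\infty$. So there are constants $\sigma_i,\psi_i^\infty$ such that
\[
\widetilde\psi_i:=\psi_i-\sigma_i\log|y|-\psi_i^\infty=O(|y|^{-1})\qquad\text{for all }y\ne0 .
\]

\begin{lemma}\label{sources}
There is a $4k$-dimensional space of functions $\eta$ on which $\eta\mapsto(\sigma_i)\in\R^{4k}$ is an isomorphism, for all choices of junctions in $\mathcal M_1,\dots,\mathcal M_k$.
\end{lemma}

\begin{proof}
Identify trace-free symmetric forms with complex numbers. Up to a rotation and a conjugation, the Hessian in \eqref{psi} is $2|d_i|/y^3$. The number $2\pi\sigma_i$ is the integral of \eqref{psi}. Changing variables, we find a universal constant $c>0$ such that
\[
\sigma_i=c|d_i|^{2/3}\int_\C\frac{\eta(|z|)}{|z-s_i|^{8/3}}\,dA(z)
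=2\pi c|d_i|^{2/3}\int_{t_0}^\infty\eta(t)\,t^{-5/3}\sum_{n\ge0}\binom{-4/3}{n}^2\Big(\frac{s_i}t\Big)^{2n}dt .
\]
The binomial coefficients are non-zero, and the $s_i$ are distinct and smaller than $t_0$. By Vandermonde's determinant, these $4k$ functionals are linearly independent. Choose the space for the centers of the $\mathcal M_j$, and shrink the families.
\end{proof}

Thus the junctions and the numbers $\sigma_i$ determine $\eta$, and we take the $\sigma_i$ as unknowns.

\subsection{The surfaces}
For each $j$, the unknowns are
\[
M\in\mathcal M_j,\qquad v\in\mathcal V,\qquad\mathsf p,\qquad\sigma_i\in\R,\qquad w_i\in\mathcal W(S^{\nu^i})\quad(i=0,1,2,3),
\]
where $S^{\nu^0}$ is a central sphere. We identify the function spaces for different $M$ by diffeomorphisms that depend smoothly on $M$ and preserve the coordinates $Y$ and $x$. The unknowns will range in a bounded set. The constants below depend on this set, but not on $\ep$.

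We drop the index $i$, and we use the coordinates $(x,h)$ associated with $\nu^i$, with $Y=x/\ep$. Put $\Lambda_0=\psi^\infty-(\ell+\frac23\sigma)\log\ep$, and
\[
\Lambda(x)=\ell\log|Y|+\psi(\ep^{-2/3}x)-\Lambda_0=(\ell+\sigma)\log r+\widetilde\psi(\ep^{-2/3}x).
\]
Since the Gauss map of $S$ is a diffeomorphism, there is a left translate $S_i$ of $S$ that contains a graph $h_S(x)$ with
\[
h_S(0)=\ep c+\ep^2(\beta+\Lambda_0),\qquad\nabla h_S(0)=\ep\tau .
\]
It is $O(\ep)$-close to $S^{\nu^i}$. We identify the two spheres by a diffeomorphism that is $O(\ep)$-close to the identity, preserves $x$, and is equivariant if $i=0$. We choose the transversal fields accordingly.

The surface $\Sigma_j$ is made of the following pieces.
\begin{itemize}
\item The \emph{core}. This is $M$ without its ends, displaced by $\ep v$, scaled by $\ep$, and placed in $X_\delta$ by the normal coordinates.
\item Four \emph{necks}. These are the graphs over $R\ep\le r\le2r_0$ of
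\begin{equation}\label{neck}
h=\ep c+\zeta_2\cdot\big(\ep G(Y)-\ep c+\ep^2v(Y)\big)+\zeta_1(Y)\cdot\big(h_S-\ep c+\ep^2w+\ep^2\zeta_2\Lambda\big).
\end{equation}
\item The spheres $S_i$ without the disks $r<2r_0$, displaced by $\ep^2w_i$.
\item The images of the core, the necks and the pieces of $S_1,S_2,S_3$ under the conjugate of $\varrho$ that preserves $S_0$. They are attached at the second puncture of $S_0$.
\end{itemize}
The pieces match along their boundaries, with consistent normals. For small $\ep$, $\Sigma_j$ is an immersed sphere of class $C^{2,\alpha}$.

By symmetry it suffices to study one half of it. We set $r=\ep$ and $\zeta_2=1$ on the core. On the spheres we set $r=2r_0$ and $\zeta_1=1$.

\subsection{The error}
Let $Q$ be the function $\frac12A_{\nu^i}(Y,Y)$ on the $i$-th end of $M$. Since $\Delta Q=2$,
\[
E_M:=\LL_M(\zeta_1Q)-2=O(|Y|^{-4}).
\]
Put $E_i=E_S(d_i,\ell_i+\sigma_i)$.

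\begin{proposition}\label{error}
On $\Sigma_j$ we have
\begin{equation}\label{split}
2H-2\Phi(|\Ao|)=\zeta_2\big[\LL_M(v+\zeta_1\mathsf p)+E_M\big](Y)+\ep^2\zeta_1\big[\LL_Sw_i+E_i\big]+\mathcal R,
\end{equation}
where $\mathcal R=O(\ep^{1/8}\varpi)$ and $\varpi=(\ep/r)^{5/2}+\ep^2r^{-3/2}$.
\end{proposition}

\begin{proof}
\emph{The region $r\le\ep^{3/4}$.} Here the surface is the displacement of $\ep M$ by
\[
f=\ep^2(v+\zeta_1\mathsf p+\zeta_1Q)+\zeta_1\big(O(r^3)+\ep^2\psi(\ep^{-2/3}x)+\ep^2w\big)=O(r^2).
\]
The second fundamental form of $\ep M$ has size comparable to $\ep^2/r^3\ge\ep^{-1/4}$, because $M$ has no umbilic points and $d_i\neq0$. The perturbation changes it by $O(1)$. Hence $|\Ao|$ lies beyond the supports of $\chi$ and $\eta$, and $\Phi(|\Ao|)=1$.

The ambient metric is Euclidean up to $O(r^2)$, so it changes $H$ by $O(r)$. The terms of the Euclidean mean curvature that are at least quadratic in $f$ are $O(\ep^2/r+r^2)=O(r)$. The term $O(r^3)$ of $f$ also contributes $O(r)$. In this region
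\[
r\le\ep^{1/8}(\ep/r)^{5/2},
\]
so these three errors are admissible.

Near the origin $\psi$ is harmonic and $O(|y|)$, so its contribution is $O(\ep^{16/3}r^{-5})$. The contribution of $w$ is $\ep^2\zeta_1\LL_Sw+O(\ep^6r^{-11/2}+\ep^2)$. Finally, $\ep^2E_i=O(\ep^2/r)$. All these errors are $O(\ep^{1/3}\varpi)$.

\emph{The region $r\ge\ep^{3/4}$.} Here the surface is the displacement of $S_i$ by
\[
f=\ep^2\Big(w+\zeta_2\Big(\frac{\langle d,x\rangle}{r^2}+(\ell+\sigma)\log r\Big)\Big)+\zeta_2f'=O(\ep^2/r),
\]
where
\[
f'=\Big(\ep G(Y)-\ep c-\ep^2\frac{\langle d,x\rangle}{r^2}\Big)+\ep^2v(Y)+\ep^2\widetilde\psi(\ep^{-2/3}x)
=O\Big(\frac{\ep^3}{r^2}+\frac{\ep^{5/2}}{r^{1/2}}+\frac{\ep^{8/3}}r\Big).
\]
By \eqref{graph}, the terms of $2H$ that are at least quadratic in $f$ are
\begin{equation}\label{quad}
O(\ep^4r^{-4}+\ep^6r^{-7}).
\end{equation}
This is $O(\ep^{1/8}(\ep/r)^{5/2})$ for $r\geq\ep^{3/4}$. Replacing the linearization at $S_i$ by the linearization $\LL_S$ at $S^{\nu^i}$ costs $O(\ep^3/r^2)$. The difference $\LL_S(\zeta_2f')-\zeta_2\Delta f'$ obeys the same bound as $f'$. These last two errors are $O(\ep^{1/2}\varpi)$.

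Next, $\Delta G=O(|Y|^{-7})$. The functions $(\LL_M-\Delta)v$, $\LL_M\mathsf p$ and $E_M$ are $O(|Y|^{-4})$. So, up to terms of size \eqref{quad},
\[
\Delta f'=\big[\LL_M(v+\zeta_1\mathsf p)+E_M\big](Y)+\ep^{2/3}(\Delta\psi)(\ep^{-2/3}x).
\]

It remains to expand $\Phi(|\Ao|)$. The form $\Ao$ differs from that of $S^{\nu^i}$ by $O(\ep^2/r^3+\ep)$, and it has size comparable to $\ep^2/r^3$ where this number is large. So evaluating $\ep^2\chi$ on $S^{\nu^i}$, as is done in $E_i$, costs $O(\ep^2\min\{1,\ep^2/r^3\}+\ep^3)=O(\ep\varpi)$.

For the same reason $\eta(|\Ao|)$ is supported in an annulus $C^{-1}\le|y|\le C$, where $y=\ep^{-2/3}x$. So is $\Delta\psi$. On this annulus,
\[
\Ao=\Ao_{\nu^i}+D_y^2\frac{\langle d,y\rangle}{|y|^2}+O(\ep^{1/3}).
\]
By \eqref{psi}, the term $2\ep^{2/3}\eta(|\Ao|)$ cancels $\ep^{2/3}\Delta\psi$ up to $O(\ep)$. There $\varpi\ge c\,\ep^{5/6}$, so this error is $O(\ep^{1/6}\varpi)$. This proves \eqref{split}.
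\end{proof}

The two terms of $\varpi$ are comparable when $r$ is comparable to $\sqrt\ep$. Using a cutoff function at that radius, we write $\mathcal R=\mathcal R'+\ep^2\sum_i\mathcal R_i''$. Here $\mathcal R'$ is supported in $r\le2\sqrt\ep$ and is regarded as a function on $M$, while $\mathcal R''_i$ is supported in $r\ge\sqrt\ep$ and is regarded as a function on $S^{\nu^i}$. Then
\begin{equation}\label{rem}
\|\mathcal R'\|_{\mathcal V^0}+\sum_i\|\mathcal R_i''\|_{\mathcal W^0}\le C\ep^{1/8}.
\end{equation}

\section{The Main Theorem}\label{last}

\begin{theorem}\label{main}
Let $X$ be a simply connected non-unimodular three-dimensional Lie group with a left invariant metric whose isometry group has dimension three, and let $k\in\mathbb N$. For every sufficiently large $H_0$ there are functions $\phi_\ep\in C^\infty([0,\infty))$, defined for small $\ep>0$, such that:
\begin{enumerate}
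\item $\phi_\ep-H_0$ is supported in a fixed compact set and tends to $0$ in $C^\infty$ as $\ep\to0$. In particular, $H=\phi_\ep(H^2-K_e)$ is an elliptic Weingarten equation.
\item This equation is satisfied by $k$ smooth immersed spheres in $X$, no two of which are congruent.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\delta=1/H_0$ and work in $X_\delta$. We have $\zeta_2=1$ on the support of $\mathcal R'$ and $\zeta_1=1$ on the support of $\mathcal R_i''$. By \eqref{split}, $\Sigma_j$ therefore solves \eqref{eq} if
\begin{align}
\LL_M(v+\zeta_1\mathsf p)&=-E_M-\mathcal R',\label{one}\\
\LL_Sw_i&=-E_i-\mathcal R_i'',\qquad i=0,1,2,3.\label{two}
\end{align}
By Lemma \ref{linS}, the equations \eqref{two} are solvable if and only if
\begin{equation}\label{three}
d_i-\mathsf d(\nu^i)=\mathsf e_i'\quad(i=1,2,3),\qquad \sigma_i=\mathsf l_i-\ell_i+\mathsf e_i''\quad(i=0,1,2,3).
\end{equation}
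Here $\mathsf l_i$ is a smooth function of $M$, and $\mathsf e_i',\mathsf e_i''$ are bounded linear functions of $\mathcal R_i''$. We solve these equations for all $j=1,\dots,k$ at the same time, because $\eta$ is common to the $k$ surfaces.

\emph{The map.} The kernels of the linear operators in \eqref{one} and \eqref{two} have constant finite dimension as $M$ varies. After shrinking the $\mathcal M_j$, we make their solutions unique by requiring orthogonality to finitely many fixed compactly supported functions.

Given the unknowns, compute $\mathcal R'$ and $\mathcal R_i''$, and define new unknowns as follows.
\begin{itemize}
\item $(v,\mathsf p)$ is the normalized solution of \eqref{one}, given by Lemma \ref{linM}.
\item $M$ is the junction whose image under \eqref{defect} is $(\mathsf e_i')$.
\item $\sigma_i$ is the right-hand side of the second equation in \eqref{three}.
\item $w_i$ is the normalized solution of \eqref{two}, after its right-hand side has been projected onto the range of $\LL_S$ along a fixed complement consisting of compactly supported functions.
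\end{itemize}
At a fixed point of this map \eqref{three} holds. So the projection does nothing, and \eqref{one} and \eqref{two} are satisfied.

\emph{The fixed point.} Suppose for a moment that the left-hand side of \eqref{rem} is at most $1$. The function $E_M$ depends only on $M$, so the new pair $(v,\mathsf p)$ is bounded by a constant $C_1$ independent of the unknowns. If the old pair is bounded by $C_1$, the new $\sigma_i$ are bounded by a constant $C_2$. If also the old $\sigma_i$ are bounded by $C_2$, the new $w_i$ are bounded by a constant $C_3$.

Let $\mathcal K$ be the set of unknowns with these three bounds, where each $\mathcal M_j$ is identified with a ball by \eqref{defect}. For small $\ep$, the estimate \eqref{rem} on $\mathcal K$ justifies our supposition and shows that $(\mathsf e_i')$ lies in that ball. Hence the map sends $\mathcal K$ into itself.

Give the functions $v,w_i$ the topology of $C^2$ convergence on compact sets. Then $\mathcal K$ is convex and compact. For fixed $\ep$, the remainders are supported in fixed compact sets and depend continuously on the unknowns in the $C^0$ norm. By compactness and the uniqueness of normalized solutions, the map is continuous. The Schauder--Tychonoff theorem provides a fixed point.

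We have obtained immersed spheres $\Sigma_1,\dots,\Sigma_k$ that solve the same equation \eqref{eq}. The function $\eta$ stays in a bounded subset of a fixed finite-dimensional space, and both $\chi$ and $\eta$ are smooth functions of $|\Ao|^2$. Scaling back to $X$ gives (1). The spheres are smooth by elliptic regularity.

\emph{Non-congruence.} Suppose that $\Sigma_j$ and $\Sigma_{j'}$ are congruent for a sequence $\ep\to0$, with $j\ne j'$. On both surfaces $|A|=O(1+\ep^2/r^3)$, while $|A|\ge c/\ep$ on the cores. So the maximum of $|A|$ is attained within distance $O(\ep)$ of a core.

Dilate by $1/\ep$ about corresponding maximum points, and pass to a subsequence. In the limit, a junction of $\mathcal M_j$ is carried to a junction of $\mathcal M_{j'}$ by a Euclidean motion. The linear part of this motion is a limit of differentials of isometries of $X_\delta$, so it preserves $\Ric$ and hence $\mathfrak s$. The two junctions then have the same values of $\mathfrak s$ at the normals of their ends. This contradicts the choice of the families $\mathcal M_j$.
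\end{proof}

\begin{remark}
For $k\geq2$, the uniqueness theorem of \cite{GM1} shows that no sphere whose Gauss map is a diffeomorphism solves the equation of Theorem \ref{main}. So the hypothesis in that theorem cannot be dropped, even for Weingarten equations close to $H=H_0$.
\end{remark}

\begin{remark}
Our spheres are not embedded, since the ends of a junction cross each other, and their extrinsic curvature changes sign. The construction needs the force \eqref{force}. This force vanishes in unimodular groups, where the three rotations of angle $\pi$ about the principal axes leave no covector invariant. Theorem \ref{main} therefore says nothing about those groups, and in particular about $\mathrm{Sol}_3$.
\end{remark}

\end{document}
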